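\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\title{Online Search With a Hint on the Star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In {\em star search}, a searcher must find a target hidden on one of $m$ rays with a common origin; the case $m=2$ is linear search. We study the tradeoff between consistency and robustness when the searcher receives an untrusted hint, in the three models that Angelopoulos introduced for the line. For every $m$ and every robustness, we determine the Pareto frontier exactly when the hint is i) the position of the target; ii) its ray; or iii) one arbitrary bit. For $m\ge3$, the first frontier has infinitely many jumps, and it can beat geometric search by a factor linear in $m$. For $k$-bit hints, we find the exact frontier up to an explicit threshold on $k$. We also show that the formula known for the line does not extend to all $k$: for $m\geq 3$ and any robustness above the minimum, the optimal consistency approaches a smaller limit, at rate $k2^{-k}$. We determine both the limit and the leading constant.
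\end{abstract}

\section{Introduction}

Finding an object of unknown location is a basic model of decision making with incomplete information. In {\em star search}, the domain consists of $m\ge2$ half-lines, or {\em rays}, that meet at the {\em root} $O$. A searcher leaves $O$ and looks for an immobile target at distance $d\ge1$ on one of the rays. The {\em competitive ratio} of a strategy is the supremum, over all targets, of the distance traveled divided by $d$.

Beck and Newman~\cite{BN} proved that the best ratio on the line is 9. For general $m$ it is
\[
r_m^*=1+2\frac{m^m}{(m-1)^{m-1}},
\]
as shown by Gal~\cite{Gal} and again in~\cite{BCR}. It is attained by visiting the rays cyclically with geometrically growing lengths. Later work has considered, among other variants, side information on the target~\cite{JS}, unequal treatment of the two sides of the line~\cite{Sch}, several searchers~\cite{KW}, and limited randomness~\cite{Kri}.

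\subsection{Searching with a hint}

A {\em hint} is a piece of information, possibly false, that the searcher receives before it starts. A strategy with a hint is thus a family of ordinary strategies, one for each value of the hint. It is {\em $r$-robust} if every member has competitive ratio at most $r$. It is {\em $c$-consistent} if every target at distance $d$ is found at cost at most $cd$ by the member that the correct hint selects. These measures come from the study of algorithms with predictions~\cite{LV,PSK} and with untrusted advice~\cite{ADJKR}. The {\em Pareto frontier} gives, for each $r\ge r_m^*$, the infimum of the achievable $c$.

Angelopoulos~\cite{A21} introduced this model on the line. He found the frontier when the hint is the position of the target or its direction, and he left a gap for arbitrary $k$-bit hints. In~\cite{A23} he closed this gap, still on the line, and took up the other two models on the star. The bounds of~\cite{A23} for the direction model are near-tight. For the position model, the tradeoff presented there as optimal is that of a rescaled geometric strategy (we quote this from memory, and no proof below relies on it). We show that this strategy is not optimal if $m\ge3$ and $r>r_m^*$. We know of no earlier tight tradeoff for $k$-bit hints on the star, apart from the range in which robustness is not binding and~\cite{KW} applies. Randomized strategies, which we do not treat, are studied in~\cite{ALP,AS,DSDA}.

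\subsection{Contribution}

Throughout, we write $r=1+2\rho$ and $c=1+2\gamma$, and we let $a\le\frac m{m-1}\le b$ be the two roots in $(1,\infty)$ of
\[
t^m=\rho(t-1).
\]
The geometric strategy with base $t$ is $r$-robust exactly when $a\le t\le b$. Our results are as follows.

\medskip\noindent
{\em $\bullet$ The hint is the position of the target.} We give the frontier for all $m$ and $r$, in terms of an explicit linear recurrence (Theorems~\ref{t:posup} and~\ref{t:poslow}). For $m=2$ it is the value $1+2/(b-1)$ of~\cite{A21}, which a rescaled geometric strategy achieves for every $m$. For $m\ge3$ the frontier is lower and has infinitely many jumps. At $r=7m$, the optimal consistency is below 3 for every $m$, whereas the geometric value grows linearly in $m$.

\medskip\noindent
{\em $\bullet$ The hint is the ray of the target.} We prove that a strategy with ratio at most $1+2\rho_u$ on each ray $u$ exists if and only if
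\[
\prod_{u}(1+z/\rho_u)\le z\quad\text{for some }z>0
\]
(Theorems~\ref{t:dirup} and~\ref{t:dirlow}). This yields the frontier in closed form (Corollary~\ref{c:dir}).

\medskip\noindent
{\em $\bullet$ The hint is a $k$-bit string.} Let $p=2^k$. The natural extension of the result of~\cite{A23} would be
\[
\gamma=\min_{a\le t\le b}\frac{t^{m/p}}{t-1}.
\]
We prove this formula for $p$ up to an explicit threshold (Theorem~\ref{t:exact}), and in particular for one bit and all $m$ and $r$ (Corollary~\ref{c:onebit}). We disprove it for large $k$ whenever $m\ge3$ and $r>r_m^*$, by determining the first two terms of the optimal $\gamma$ as $k\to\infty$ (Theorem~\ref{t:asym}). For all $m$, all $k$ and $r\geq 16m+1$, we also determine $\gamma$ within an absolute constant factor (Theorem~\ref{t:uniform}). The exact value beyond the threshold remains open for $m\geq3$.
\medskip

The main tool is a one-parameter potential that applies to every order of visiting the rays (Lemma~\ref{l:pot}). This generality is needed, since our optimal strategy in the position model is not cyclic. We also use some known ideas: sorting the search lengths, which is classical (see, e.g.,~\cite{Gal,JS}); viewing a $k$-bit strategy as $2^k$ robust searchers working in parallel~\cite{A23}; and treating parallel search as a covering problem~\cite{KW}.

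\section{Preliminaries}

A strategy is a sequence $X=(x_i,u_i)_{i\ge1}$. In {\em iteration} $i$ the searcher goes to distance $x_i$ on ray $u_i$ and returns; we call this the $i$-th {\em segment}. Let $S_i=x_1+\dots+x_i$, and let $i^+$ be the next iteration on ray $u_i$. A target at distance $d$ that is found in iteration $i$ costs $2S_{i-1}+d$.

Suppose that $X$ has ratio at most $1+2\rho_u$ on each ray $u$. Deleting the segments that are shorter than 1 or explore nothing new delays no target. After this deletion, a target just beyond a turn point gives
\begin{equation}\label{e:adm}
S_{i^+-1}\le\rho_{u_i}x_i\quad\text{for all }i.
\end{equation}
We call a sequence {\em admissible} if it visits every ray infinitely often and satisfies~\eqref{e:adm}. Unless stated otherwise, $\rho_u=\rho$ for all $u$.

For upper bounds we use admissible sequences indexed by $\mathbb Z$, in which $S_i=\sum_{j\le i}x_j$ is finite and unbounded, and each ray occurs infinitely often in both directions. A target at distance $d$ on ray $u$ is then first reached in an iteration $i^+$ with $x_i<d$, so it costs at most $(1+2\rho_u)d$. Deleting the segments shorter than 1 gives a strategy whose costs are no larger.

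We now define the potential. Let $X$ be admissible, let $R=\max_u\rho_u$, and suppose that all rays have been visited by iteration $i_0$. Put $D_i(u)=S_{j-1}$, where $j$ is the first iteration after $i$ on ray $u$. By~\eqref{e:adm}, for $i\ge i_0$ we have
\[
x_i\ge S_i/R\quad\text{and}\quad S_{i+1}\le\max_uD_i(u)\le RS_i .
\]
For $z\ge0$, define
\[
\Pi(z)=\prod_u\Bigl(1+\frac z{\rho_u}\Bigr),\qquad
P_i(s)=\prod_{u:\,D_i(u)>s}\Bigl(1+\frac z{\rho_u}\Bigr),\qquad
K_i(z)=S_i-\int_{S_i}^\infty(P_i(s)-1)\,ds .
\]
The integral is a Lov\'asz extension~\cite{Lov}, although we do not use this fact. We have $K_i(0)=S_i$. The product $P_i(s)$ has at least one factor for $s<S_{i+1}$, and none for $s\ge RS_i$. Hence
\begin{equation}\label{e:slope}
S_i/R^2\le-K_i'(z)\le RS_i\,\Pi'(z)\qquad(i\ge i_0).
\end{equation}

\begin{lemma}\label{l:pot}
(a) Let $\beta=1+z/\rho_{u_i}$ and $E_i=\int_{S_{i^+-1}}^\infty(P_i(s)-1)\,ds\ge0$. Then
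\[
K_i(z)\ge\beta K_{i-1}(z)+(\Pi(z)-z)x_i+(\beta-1)E_i .
\]
(b) If $\Pi(z)>z$ on $[0,Z]$, then $K_i(Z)\ge0$ for all $i\ge i_0+i_1$, where $i_1$ depends only on $Z$ and the $\rho_u$.
\end{lemma}

\begin{proof}
(a) Put $D=S_{i^+-1}$ and $Q=\int_{S_i}^DP_i(s)\,ds$. The functions $D_{i-1}$ and $D_i$ differ only at $u_i$, where their values are $S_{i-1}$ and $D$. So $P_{i-1}$ equals $\Pi(z)/\beta$ on $(S_{i-1},S_i)$, equals $P_i/\beta$ on $(S_i,D)$, and equals $P_i$ beyond $D$. Thus
\[
K_i=D-Q-E_i,\qquad K_{i-1}=D-(\Pi(z)x_i+Q)/\beta-E_i .
\]
It follows that $K_i-\beta K_{i-1}=\Pi(z)x_i-(\beta-1)D+(\beta-1)E_i$. By~\eqref{e:adm}, $(\beta-1)D\le zx_i$.

(b) Let $\epsilon>0$ be the minimum of $\Pi(z)-z$ on $[0,Z]$, and let $\eta=\epsilon/(R^2\Pi'(Z))$. Suppose that $i>i_0$, $z\le Z$ and $K_{i-1}(z)\ge0$. Part (a) gives $K_i(z)\ge\epsilon S_i/R$, and then~\eqref{e:slope} gives $K_i(\min\{z+\eta,Z\})\ge0$. Starting from $K_{i_0}(0)\ge0$, we may take $i_1=\lceil Z/\eta\rceil$.
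\end{proof}

Now let all $\rho_u$ equal $\rho$. For $t\in\{a,b\}$, write $K_i^t=K_i(t^m)$. Since $1+t^m/\rho=t$, part (a) gives
\begin{equation}\label{e:grow}
K_i^t\ge tK_{i-1}^t+(t-1)E_i .
\end{equation}
Moreover, $\Pi(z)>z$ on $[0,a^m)$. So part (b) and~\eqref{e:slope} give, for every $\epsilon>0$,
\begin{equation}\label{e:past}
K_i^a\ge-\epsilon S_i\quad\text{once $i-i_0$ exceeds a bound that depends only on }\epsilon,m,r .
\end{equation}
If iterations $i+1,\dots,i+m$ visit all the rays, then the numbers $D_i(u)$ are $S_i,\dots,S_{i+m-1}$, and
\begin{equation}\label{e:lin}
K_i^t=t^{m-1}\Bigl(S_i-(t-1)\sum_{j=1}^{m-1}t^{-j}S_{i+j}\Bigr).
\end{equation}
Last, $(b/a)^m=(b-1)/(a-1)$. Summing a geometric series, or checking directly if $a=b$, we get
\begin{equation}\label{e:id}
(a-1)\sum_{j=1}^{m-1}(b/a)^j=(b-1)\sum_{j=1}^{m-1}(a/b)^j=1 .
\end{equation}

\section{Hint is the location of the target}\label{s:pos}

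In this section the hint names a ray and a distance. Our strategy reaches the hinted point with one unusually long segment, and then ignores that ray for as long as it can. To describe it, define
\[
T_n=a^{-n}\quad(n\le m-1),\qquad T_{n+1}=T_n-T_{n-m+2}/\rho\quad(n\ge m-1).
\]
For $n\ge m-1$, let
\[
F_n=(a-1)\sum_{j=1}^{m-1}a^{-j}T_{n+1-j},\qquad\Delta_n=T_n-F_n,\qquad f_n=\frac{F_n}{T_n},\qquad g_n=\frac{F_n}{\Delta_n}=\frac{f_n}{1-f_n}.
\]

\begin{lemma}\label{l:seq}
The ratios $q_n=T_{n+1}/T_n$ lie in $[1/a,1-1/\rho]$. The sequences $f_n$ and $g_n$ are nonincreasing, and strictly decreasing if $m\ge3$, with $g_{m-1}\le m-1$. The sequence $\Delta_n$ decreases strictly to 0, and $\rho\Delta_{m-1}=\frac a{a-1}-m+1\ge1$.
\end{lemma}

\begin{proof}
For $n\le m-2$ we have $q_n=1/a=1-a^{m-1}/\rho$. For $n\ge m-1$ we have
\[
q_n=1-\frac1{\rho\,q_{n-1}\cdots q_{n-m+2}},
\]
with $m-2$ factors. So $q_{m-1}>q_{m-2}$. By induction $q_n\geq q_{n-1}$ for all $n\ge m-1$, strictly if $m\ge3$. This gives the claims on $q_n$ and the monotonicity of $f_n$ and $g_n$.

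Next, $f_{m-1}=(m-1)(1-1/a)\le1-1/m$, which gives the claims on $g_{m-1}$ and $\Delta_{m-1}$. Substituting the recurrence for $T$, we find
\[
\rho\Delta_{n+1}=\tfrac1a\,\rho\Delta_n+(1-\tfrac1a)\,T_{n-m+2}.
\]
Since $\rho\Delta_{m-1}>T_1$, induction yields $\rho\Delta_n>\rho\Delta_{n+1}>T_{n-m+2}$. Finally, $\Delta_n\le T_n\to0$.
\end{proof}

We may therefore define
\[
N=\max\{n\ge m-1:\ \rho\Delta_n\ge1\}.
\]
For $n\geq m-1$, the {\em $(h,n)$-order} visits the rays cyclically, with one exception. After iteration $h$, ray $u_h$ is left out for $n$ iterations, during which the other rays are visited cyclically. Formally,
\[
h^+=h+n+1,\qquad i^+=i+m-1\ \ (h<i\le h+n-m+1),\qquad i^+=i+m\ \text{ otherwise}.
\]

\begin{theorem}\label{t:posup}
For every $r\ge r_m^*$, there is an $r$-robust strategy of consistency at most $1+2g_N$ when the hint is the position of the target.
\end{theorem}

\begin{proof}
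Take any $n$ with $m-1\le n\le N$. We use the $(0,n)$-order, with partial sums $S_i=G_i$ given by
\begin{equation}\label{e:G}
G_i=T_{n-i}\quad(i\ge0),\qquad G_i=(a-1)\sum_{j=1}^{m-1}a^{-j}G_{i+j}\quad(i<0).
\end{equation}
All $G_i$ are positive. By~\eqref{e:id}, for $i<0$ the number $G_i/b^i$ is a convex combination of the next $m-1$ such numbers. Hence $G_i=O(b^i)$ as $i\to-\infty$.

We claim that $\rho(G_i-G_{i-1})=G_{i^+-1}$ for all $i\ne0$. For $i>0$ this follows from the definition of $T$. For $i<0$, the recurrence~\eqref{e:G} gives
\[
G_i-aG_{i-1}=(a-1)(a^{1-m}G_{i+m-1}-G_i),
\]
which rearranges to the claim. For $i=0$ we have $G_{-1}=F_n$, so $x_0=\Delta_n$, and $G_{0^+-1}=1\le\rho\Delta_n$.

The sequence is thus admissible, and $S_{-1}/x_0=g_n$. Take $n=N$, then scale the lengths and name the rays so that segment 0 ends at the hinted point.
\end{proof}

\paragraph{Setting up the lower bound}
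Let $X$ be $r$-robust. Let $M_i$ be the $m$-th largest element of the multiset formed by $x_1,\dots,x_i$ and $m$ copies of 1. After iteration $i$, some ray is unexplored beyond $M_i$, so
\begin{equation}\label{e:M}
S_i\le\rho M_i .
\end{equation}
Call segment $i$ {\em idle} if $x_i\le M_{i-1}$. An idle segment with $x_i>1$ has $S_{i-1}\ge mx_i$. Deleting the idle segments preserves~\eqref{e:M} and does not increase the partial sum before any other segment. We delete them and renumber the rest.

Each iteration now replaces the least of the $m$ largest values by a greater one, and $M_i\to\infty$. So the numbers $y_j=M_{j+m-1}$, $j\ge1$, list the segment lengths in nondecreasing order. Put $Y_j=y_1+\dots+y_j$. Then
\[
Y_{j+m-1}\le S_{j+m-1}\le\rho y_j ,
\]
so the sequence $(y_j)$ in cyclic order is admissible. We denote it by $Y$.

Fix a segment $x_\iota$, and let $J$ be its rank in the sorted list. It leaves the set of $m$ largest values in iteration $J+m$, so $J>\iota-m$. Put
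\[
h=\min\{\iota,J\},\qquad n=J-h+m-1 .
\]
Let $X'$ be obtained from $Y$ by moving $y_J$ forward to position $h$ and using the $(h,n)$-order. Its partial sums are $S_i'=Y_i$ for $i<h$ and for $i\ge J$. For $h\le i<J$ we have $h=\iota$, and $S'_i=x_\iota+Y_{i-1}$. In all cases $S'_i\le S_i$. In $X'$, the next visit to the ray of $y_j$ is iteration $j+m$, so $X'$ is admissible. Also $S'_{h-1}\le S_{\iota-1}$.

Normalize by $s_j=S'_{h+n-j}/S'_{h+n}$, and put $\hat q_j=s_{j+1}/s_j$. The admissibility of $X'$ gives $s_n-s_{n+1}\ge1/\rho$, together with
\begin{equation}\label{e:qhat}
\hat q_j\le1-\frac1{\rho\,\hat q_{j-1}\cdots\hat q_{j-m+1}}\ \ (j\le m-2),\qquad
\hat q_j\le1-\frac1{\rho\,\hat q_{j-1}\cdots\hat q_{j-m+2}}\ \ (m-1\le j<n).
\end{equation}
The $q_j$ satisfy the same relations with equality. If $1/t=\sup_{j\le m-2}\hat q_j$, then the first inequality gives $t^m\le\rho(t-1)$, so $t\ge a$. By induction, $\hat q_j\le q_j$ for all $j<n$. In particular, $s_n\le T_n\le1$.

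Put $\delta=a^{1-m}K^a_{h-1}(X')/S'_h$. By~\eqref{e:lin},
\begin{equation}\label{e:key}
\frac{S'_{h-1}}{S'_h}=\frac{s_{n+1}}{s_n}=(a-1)\sum_{j=1}^{m-1}a^{-j}\frac{s_{n+1-j}}{s_n}+\delta\ \ge\ f_n+\delta .
\end{equation}
Consequently,
\begin{equation}\label{e:fit}
1/\rho\le s_n(1-f_n-\delta)\le\Delta_n-\delta T_n .
\end{equation}

\begin{lemma}\label{l:long}
For every $\epsilon>0$ there is $d_0=d_0(\epsilon,m,r)$ such that, in every $r$-robust strategy, each segment with $x_\iota\ge d_0$ has $S_{\iota-1}/x_\iota\ge g_N-\epsilon$. If the segment is not idle, then also $\delta\ge-\epsilon$ and $n\le N$.
\end{lemma}

\begin{proof}
Idle segments satisfy the bound because $g_N\le m-1$. For the others, note that $M_i\le\max\{1,S_{i-1}\}$, so~\eqref{e:M} gives $x_\iota\le\rho^\iota$. Thus $h>\iota-m$ is large when $x_\iota$ is large. Since $X'$ has $i_0=m$, we get from~\eqref{e:past} that $\delta\ge-\epsilon'$, for any prescribed $\epsilon'>0$.

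If $\epsilon'<1/\rho-\Delta_{N+1}$, then~\eqref{e:fit} forces $n\le N$. By~\eqref{e:key}, $S'_{h-1}/(S'_{h-1}+x_\iota)\ge f_N-\epsilon'$. It remains to take $\epsilon'$ small enough.
\end{proof}

\begin{theorem}\label{t:poslow}
When the hint is the position of the target, every $r$-robust strategy has consistency at least $1+2g_N$.
\end{theorem}

\begin{proof}
A correctly hinted target at distance $d\ge d_0$ is found in a segment with $x_\iota\ge d$. Its ratio is $1+2S_{\iota-1}/d\ge1+2(g_N-\epsilon)$.
\end{proof}

If $m=2$ or $r=r_m^*$, then $g_N=1/(b-1)$. In all other cases,~\eqref{e:id} gives $1>(m-1)(a-1)b/a$. This says that $f_{m-1}<1/b$, so
\begin{equation}\label{e:beat}
g_n<\frac1{b-1}\quad\text{for all }n\ge m-1\qquad(m\ge3,\ r>r_m^*).
\end{equation}
For example, $m=3$ and $r=17$ give $a=\sqrt5-1$, $b=2$ and $N=9$. The optimal consistency is about $2.185$, against 3 for geometric search.

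For $r=7m$, the base $t=1+\frac1{2m-2}$ satisfies $t^m/(t-1)\le(2m-1)\sqrt e\le\rho$. Hence $a\le t$ and $1+2g_{m-1}<3$. On the other hand, $\binom m2(b-1)^2\le\rho(b-1)$ gives $1/(b-1)\ge(m-1)/7$.

Finally, $N$ is a locally bounded function of $r$. It tends to infinity with $r$, because $a\to1$ and $\rho\Delta_n\ge a^{m-1-n}\rho\Delta_{m-1}$. Each $g_n$ is continuous in $r$. So for $m\ge3$, the frontier jumps at each of the infinitely many points where $N$ changes.

\section{Hint is the ray of the target}

Here the searcher wants ratio $c$ on the hinted ray and ratio $r$ on the others. We solve the more general problem in which each ray has its own prescribed ratio. The case of two rays is treated in~\cite{Sch,A21}.

\begin{theorem}\label{t:dirup}
If $\Pi(z)\le z$ for some $z>0$, then there is a cyclic strategy with ratio at most $1+2\rho_u$ on every ray $u$.
\end{theorem}

\begin{proof}
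Visit the rays cyclically, with $S_0=1$ and $S_i=(1+z/\rho_{u_i})S_{i-1}$ for $i\in\mathbb Z$. Then
\[
S_{i^+-1}=\Pi(z)S_{i-1}\le zS_{i-1}=\rho_{u_i}x_i .\qedhere
\]
\end{proof}

One might hope to do better by visiting some rays more often than others. The next theorem rules this out.

\begin{theorem}\label{t:dirlow}
If some strategy has ratio at most $1+2\rho_u$ on every ray $u$, then $\Pi(z)\le z$ for some $z>0$.
\end{theorem}

\begin{proof}
Otherwise, Lemma~\ref{l:pot}(b) gives $K_i(2R^2)\ge0$ for large $i$. But $K_i(0)=S_i$ and~\eqref{e:slope} give $K_i(2R^2)\le-S_i$.
\end{proof}

\begin{corollary}\label{c:dir}
When the hint is the ray of the target, the Pareto frontier is the curve
\[
\rho=\frac{(1+s)^m}{(m-1)s^2},\qquad\gamma=\frac{(1+s)^m}{1-(m-2)s},\qquad0<s\le\frac1{m-1}.
\]
\end{corollary}

\begin{proof}
As $s$ increases, $r$ decreases from $\infty$ to $r_m^*$, and $\gamma\le\rho$ throughout. Let $\Pi(z)=(1+z/\gamma)(1+z/\rho)^{m-1}$. At $z=\rho s$ we have $1+z/\gamma=\frac{1+s}{(m-1)s}$, and it follows that $\Pi(z)=z$ and $\Pi'(z)=1$. So the pair is achievable.

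By convexity, $\Pi(z)\ge z$ for all $z>0$. Any smaller $\gamma$ makes this inequality strict everywhere, and is excluded by Theorem~\ref{t:dirlow}.
\end{proof}

The theorems also settle the case of a hint that names a set of $w$ rays, as in the weak predictions of~\cite{A23}. A pair $\gamma\le\rho$ is then achievable exactly when $(1+z/\gamma)^w(1+z/\rho)^{m-w}\le z$ for some $z>0$.

\section{Hint is a string of $k$ bits}

Let $k\ge1$ and $p=2^k$. A strategy with a $k$-bit hint consists of $p$ strategies, each of them $r$-robust, and the correct hint selects the best one for the target. Let $1+2\gamma_k$ be the infimum of the achievable consistencies. We start with the usual staggered geometric strategies (compare~\cite{KW,A23}). Put $\hat b=\min\{b,\frac m{m-p}\}$ if $p<m$, and $\hat b=b$ otherwise. This is the minimizer of $t^{m/p}/(t-1)$ on $(1,b]$, and it lies in $[a,b]$.

\begin{proposition}\label{p:geo}
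We have $\gamma_k\le\hat\gamma$, where $\hat\gamma=\hat b^{m/p}/(\hat b-1)$.
\end{proposition}

\begin{proof}
For $0\le j<p$, let strategy $j$ have $x_i=\hat b^{\,i+jm/p}$ and $u_i=i\bmod m$. On each ray, the turn points of all the strategies together form a geometric progression with ratio $\hat b^{m/p}$. Every segment has $S_{i-1}=x_i/(\hat b-1)$.
\end{proof}

For the lower bounds we may assume that all $p$ strategies are admissible. Given $\gamma$, we say that segment $i$ {\em covers} the distances in $[S_{i-1}/\gamma,x_i]$ on its ray. For $i\ge2$, define
\[
\ell_i=\max\{0,\ln(\gamma x_i/S_{i-1})\},\qquad\tau_i=\ln(S_i/S_{i-1}).
\]

\begin{lemma}\label{l:cover}
Suppose that the consistency is at most $1+2\gamma$, and that for some $\sigma>0$ each of the $p$ strategies satisfies $\sum_{i=2}^v\ell_i\le\sigma\ln S_v+O(1)$ as $v\to\infty$. Then $p\sigma\ge m$.
\end{lemma}

\begin{proof}
Every target must be covered. The distances in $[1,e^L]$ on the $m$ rays have total logarithmic length $mL$. A segment that covers one of them has $S_{i-1}\le\gamma e^L$, and so $S_i=O(e^L)$. Therefore $mL\le p\sigma L+O(1)$.
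\end{proof}

\begin{proposition}\label{p:low}
Let $B=1+1/g_N=1/f_N$. Then $\gamma_k\ge\min_{1<t\le B}t^{m/p}/(t-1)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be below this minimum. By compactness, there are $B'>B$ and $0<\sigma<m/p$ such that $\gamma(t-1)\le t^\sigma$ on $[1,B']$. By Lemma~\ref{l:long}, all but finitely many segments have $S_i/S_{i-1}\le B'$, and hence $\ell_i\le\sigma\tau_i$. Lemma~\ref{l:cover} now excludes $\gamma$.
\end{proof}

If $m=2$ or $r=r_m^*$, then $B=b$, and so $\gamma_k=\hat\gamma$ for all $k$. For $m=2$ this is the theorem of~\cite{A23}. To go further, let
\[
\phi(\mu)=\min_{t>1}\frac{t^\mu}{t-1}=\frac{\mu^\mu}{(\mu-1)^{\mu-1}},
\]
which is increasing in $\mu>1$. Define $\mu\ge m$ by $\phi(\mu)=\rho$, and let $\lambda=b/(b-1)\le m$.

\begin{theorem}\label{t:exact}
If $p\lambda(\mu-m)\le m(\mu-\lambda)$, then $\gamma_k=\hat\gamma$.
\end{theorem}

\begin{proof}
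We may assume that $r>r_m^*$, so that $\lambda<m$. Put
\[
\psi(\tau)=\ln(e^\tau-1),\qquad\omega(\tau)=\ln\rho+\psi(\tau)-m\tau .
\]
By~\eqref{e:adm}, $\ln(S_{i^+-1}/S_{i-1})\le\ln\rho+\psi(\tau_i)$. Summed over $2\le i\le v$, the left side telescopes along each ray, to a total of at least $m\ln S_v-O(1)$. Hence
\begin{equation}\label{e:omega}
\sum_{i=2}^v\omega(\tau_i)\ge-O(1).
\end{equation}

Let $\hat\lambda=\hat b/(\hat b-1)=\max\{\lambda,m/p\}$ and $\nu=(\hat\lambda-m/p)/(m-\hat\lambda)\ge0$. We claim that, for all $\tau>0$,
\begin{equation}\label{e:dual}
\max\{0,\ln\hat\gamma+\psi(\tau)\}+\nu\,\omega(\tau)\le\tfrac mp\,\tau .
\end{equation}
First, the function $\ln\hat\gamma+\psi(\tau)+\nu\omega(\tau)-\frac mp\tau$ is concave. It vanishes at $\tau=\ln\hat b$, since either $\hat b=b$ or $\nu=0$. Its derivative there is $\hat\lambda+\nu(\hat\lambda-m)-m/p=0$. So this function is never positive.

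Second, $\phi(\mu)=\rho$ gives $\omega(\tau)\le(\mu-m)\tau$. It thus remains to check that $\nu(\mu-m)\le m/p$. This is trivial if $\nu=0$, and otherwise it is a rearrangement of the hypothesis. The claim follows.

Let $\hat\ell_i$ be the value of $\ell_i$ for $\gamma=\hat\gamma$. By~\eqref{e:omega} and~\eqref{e:dual}, $\sum_{i=2}^v\hat\ell_i\le\frac mp\ln S_v+O(1)$. Now let $\gamma=e^{-\eta}\hat\gamma$ with $\eta>0$. The $\hat\ell_i$ are bounded by some $C>\eta$, so
\[
\ell_i=\max\{0,\hat\ell_i-\eta\}\le(1-\eta/C)\hat\ell_i .
\]
Lemma~\ref{l:cover} excludes $\gamma$.
\end{proof}

The case $\nu=0$ is the bound of Kupavskii and Welzl~\cite{KW} for searchers that need not be robust.

\begin{corollary}\label{c:onebit}
For all $m\geq2$ and $r\ge r_m^*$, the optimal consistency with a single-bit hint is $1+2\hat b^{m/2}/(\hat b-1)$, where $\hat b=\min\{b,\frac m{m-2}\}$ (and $\hat b=b$ if $m=2$).
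\end{corollary}

\begin{proof}
For $p=2$, the hypothesis of Theorem~\ref{t:exact} reads $1/\lambda+1/\mu\ge2/m$. We may assume that $1/\lambda=(1+s)/m$ with $0\le s<1$. Put $\mu'=m/(1-s)\ge m$. Then
\[
\frac1{\phi(\mu')}\le\frac{1-s}m\Bigl(1-\frac{1-s}m\Bigr)^{m-1}\le\frac{1+s}m\Bigl(1-\frac{1+s}m\Bigr)^{m-1}=\frac1\rho .
\]
The second inequality is equivalent to $(m-1)\operatorname{artanh}\frac s{m-1}\le\operatorname{artanh}s$, which holds by convexity. Hence $\mu\le\mu'$, as required.
\end{proof}

\subsection{Longer hints}

With more bits, it pays to mix long segments, which cover targets, with short ones, which only maintain robustness. We first give bounds that are uniform in all the parameters.

\begin{theorem}\label{t:uniform}
Let $\Lambda=\rho/(4m)$, and suppose that $\Lambda\ge2$. Then
\[
\frac mp\le\gamma_k\le4e\,\frac mp\quad\text{if }p<m,\qquad\qquad
\frac19\,\Lambda^{m/p-1}\le\gamma_k\le4\,\Lambda^{m/p-1}\quad\text{if }p\ge m .
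\]
\end{theorem}

\begin{proof}
Let $p<m$, and put $\gamma=4em/p\le\rho$. Split the rays into $p$ groups of size at most $2m/p$, and let the hint name a group. Assign the value $\gamma$ to the rays of that group and $\rho$ to the others. Then $\Pi(e)\le\exp(1/2+e/8)\le e$, so Theorem~\ref{t:dirup} gives the upper bound. The lower bound follows from Proposition~\ref{p:low}, as $t^{m/p}\ge\frac mp(t-1)$.

Let $p\ge m$. Consider a strategy that works in rounds $v\in\mathbb Z$. In round $v$ it searches every ray to distance $\Lambda^v/m$, and then one ray, chosen freely, to distance $\Lambda^{v+1}$. The segments before this long one have total length at most $4\Lambda^v$. The strategy is admissible, since $4\Lambda^{v+1}=\rho\Lambda^v/m$.

Take $p$ copies, scaled by $\Lambda^{j/p}$ for $0\le j<p$. Send the long segment of length $\Lambda^{i/p}$ to ray $i\bmod m$. This gives $\gamma_k\le(4/\Lambda)\Lambda^{m/p}$.

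For the lower bound, note that $f_N\ge(a-1)\sum_{j=1}^{m-1}a^{-j}=1-a^{1-m}$ and $a-1\ge1/\rho$. So $B\le1+\rho/(m-1)\le9\Lambda$, and Proposition~\ref{p:low} gives $\gamma_k\ge B^{m/p-1}\ge\Lambda^{m/p-1}/9$.
\end{proof}

We now fix $m\ge3$ and $r>r_m^*$, and let $k$ grow. Since $\rho\Delta_{m-1}>1$, there is a largest $n$ with $\rho\Delta_n>1$; call it $N'$. Thus $N'=N$, unless $\rho\Delta_N=1$, in which case $N'=N-1$.

\begin{theorem}\label{t:asym}
Let $m\ge3$ and $r>r_m^*$. Put $g=g_{N'}$ and $\kappa=\ln(ab)/\ln(b/a)$. As $k\to\infty$,
\[
\gamma_k=g\Bigl(1+(m\kappa+o(1))\frac{\ln p}p\Bigr).
\]
\end{theorem}

By~\eqref{e:beat} we have $g<1/(b-1)\le\hat\gamma$, so the formula of Theorem~\ref{t:exact} fails for all large $k$.

\begin{proof}
Implied constants depend only on $m$ and $r$, unless stated otherwise.

\medskip\noindent{\em Upper bound.}
Take the sequence $G$ of~\eqref{e:G} with $n=N'$. It satisfies $G_i=O(\min\{a^i,b^i\})$. For a large integer $L$, put $\Lambda=(ab)^{L/2}$ and $\eta=(a/b)^{L/2}$, and define
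\[
S_i=\sum_{v\in\mathbb Z}\Lambda^vG_{i-vL}.
\]
The series converges, and $S_{i+L}=\Lambda S_i$. For $-1\le i\le n$ the $v$-th term is $O(\eta^{|v|})$, so $S_i=G_i+O(\eta)$.

Visit the rays cyclically, except that each multiple $vL$ starts the exception of the $(vL,n)$-order. If $L\nmid i$, then every summand satisfies~\eqref{e:adm} at $i$. Indeed, $G$ is increasing, and $i^+$ is no later than in the order belonging to that summand. At $i=0$ we have $S_n=1+O(\eta)$ and $\rho x_0\geq\rho\Delta_n>1$. So the sequence is admissible for large $L$, and $S_{-1}/x_0=g+O(\eta)$.

Let $p'=\lfloor p/m\rfloor$. Use the $p'$ scalings of this sequence by $\Lambda^{j/p'}$, $0\le j<p'$, each with all $m$ cyclic relabelings of the rays. For every ray and every integer $i$, one of these strategies has on that ray a segment of length $x_0\Lambda^{i/p'}$, preceded by at most $g+O(\eta)$ times that length. Hence $\gamma_k\le(g+O(\eta))\Lambda^{1/p'}$. The least $L$ with $\eta\le1/p$ gives $\ln\Lambda=\kappa\ln p+O(1)$, and the upper bound follows.

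\medskip\noindent{\em Lower bound.}
Suppose that $\gamma=g(1+\epsilon)$ is achieved, where $\epsilon>0$ is small. Fix one of the $p$ strategies, and use the notation of Section~\ref{s:pos}. We may disregard finitely many segments, so by Lemma~\ref{l:long} we assume that $\delta\ge-\epsilon^2$ and $n\le N$. Call a segment {\em good} if it covers some distance. Since $\gamma<m$, good segments are not idle. We show that they cover little and lie far apart.

\smallskip\noindent{\em Step 1: all but finitely many segments have $n\le N'$.}
Only the case $\rho\Delta_N=1$, in which $N\ge m$, needs proof. Suppose that some segment has $n=N$. In its sequence $X'$ we have $(h+1)^+=h+m<h^+$, and so
\[
E_{h+1}\ge(a-1)(S'_{h+m}-S'_{h+m-1})\ge(a-1)S'_h/\rho .
\]
As $\delta\ge-\epsilon^2$, inequality~\eqref{e:grow} gives $K^a_j(X')>0$ for all $j>h$. By~\eqref{e:lin}, the potentials of $X'$ and $Y$ agree at $j=h-m$ and at all $j\ge J$. Thus $K^a_j(Y)>0$ for all large $j$.

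For every sufficiently long segment, with its own $h$ and $X'$, we then have
\begin{equation}\label{e:back}
K^a_{h-1}(X')\ge a^{m-1}K^a_{h-m}(Y)
\end{equation}
with a positive right side. So $\delta>0$, and~\eqref{e:fit} gives $\rho\Delta_n>1$. This completes the step. Note that~\eqref{e:back} itself holds for all $r$.

It now follows from~\eqref{e:key} that $S_{\iota-1}/x_\iota\ge g-O(\epsilon^2)$. So each good segment has $\ell_\iota\le\epsilon+O(\epsilon^2)$.

\smallskip\noindent{\em Step 2: the shape of $Y$ near a good segment.}
For a good segment, the left side of~\eqref{e:key} is at most $f_{N'}+O(\epsilon)$. Since $f_n$ is strictly decreasing, we get $n=N'$ and $\delta=O(\epsilon)$. Moreover, each term of the sum in~\eqref{e:key} is within $O(\epsilon)$ of its lower bound. The term $j=2$, which exists because $m\ge3$, gives $q_{n-1}-\hat q_{n-1}=O(\epsilon)$.

From~\eqref{e:qhat} and $\hat q_j\le q_j\le1$ we obtain, for all $j<n$,
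\[
q_j-\hat q_j\ge(q_{j-1}-\hat q_{j-1})/\rho .
\]
Hence $s_j=T_j+O(\epsilon)$ for $-n\le j\le n$, and $s_n-s_{n+1}=\Delta_n+O(\epsilon)$. In terms of $Y$, this says that
\begin{equation}\label{e:shape}
\frac{Y_{J+l}}{Y_J}=a^l+O(\epsilon)\quad(0\le l\le n+1),\qquad\frac{y_J}{Y_J}=\rho\Delta_n\Bigl(1-\frac1a\Bigr)+O(\epsilon).
\end{equation}
From now on, all potentials are those of $Y$. By~\eqref{e:lin},~\eqref{e:id} and $(m-1)(a-1)<1$,
\begin{equation}\label{e:after}
K^a_J\ge\Omega(Y_J),\qquad K^b_J\ge-O(\epsilon Y_J).
\end{equation}
Let $I=h-m=J-n-1$. By~\eqref{e:back}, $K_I^a\le\delta S'_h$, and $S'_h\le\rho^mY_I$. By~\eqref{e:slope}, $K_I^b\le K_I^a-(b^m-a^m)Y_I/\rho^2$. Therefore
\begin{equation}\label{e:before}
K^a_I\le O(\epsilon Y_I),\qquad K^b_I\le-\Omega(Y_I).
\end{equation}

\smallskip\noindent{\em Step 3: good segments are far apart.}
Take two good segments of ranks $J'<J$, and let $I=J-n-1$. If $J-J'\le n+1$, then~\eqref{e:shape} for $J'$ gives $y_J/Y_J=1-1/a+O(\epsilon)$. Since $\rho\Delta_n>1$, this contradicts~\eqref{e:shape} for $J$. So $L=I-J'$ is positive.

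By~\eqref{e:grow}, $K^t_I\ge t^LK^t_{J'}$ for both $t=a$ and $t=b$. Combine this with~\eqref{e:after} for $J'$ and~\eqref{e:before} for $J$. With $\chi=\ln(1/\epsilon)-O(1)$, we obtain
\[
L\ln a+\chi\ \le\ \ln(Y_I/Y_{J'})\ \le\ L\ln b-\chi .
\]
Hence $L\ge2\chi/\ln(b/a)$, and so $\ln(Y_I/Y_{J'})\ge\kappa\chi$. As $y_J\ge Y_I/\rho$ and $y_{J'}\le Y_{J'}$, it follows that
\[
\ln(y_J/y_{J'})\ge\kappa\ln(1/\epsilon)-O(1).
\]

Steps 1 and 3 show that Lemma~\ref{l:cover} applies, with an additive term that depends on the strategy, and with
\[
\sigma=\frac{\epsilon+O(\epsilon^2)}{\kappa\ln(1/\epsilon)-O(1)}.
\]
If $\epsilon=\theta(\ln p)/p$ for a fixed $\theta\in(0,m\kappa)$, then $p\sigma\to\theta/\kappa<m$. So this $\gamma$ is not achievable for large $p$, which completes the proof.
\end{proof}

\end{document}
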